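\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage]{hyperref}

\newcommand{\LF}{\overrightarrow{\Delta}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Littlewood-Paley-Stein functions by a weighted energy estimate]{Littlewood-Paley-Stein functions for the Hodge-de Rham Laplacian by a weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cometx proved that the vertical Littlewood-Paley-Stein functions on 1-forms are bounded on $L^p$, $p\in(p_1,2]$, if the negative part of the Ricci curvature is subcritical and the heat semigroup on forms satisfies a maximal inequality. We give a short proof, which consists in completing a square in a weighted $L^2$ identity. The weight is a power of a scalar heat flow run at reduced speed. The proof shows that the maximal inequality on forms need not be assumed. Consequently, on a complete manifold, subcriticality alone makes the Riesz transform bounded on $L^q$ for $q\in[2,p_1')$.
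\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a connected Riemannian manifold of dimension $n$, with measure $dx$ and Levi-Civita connection $\nabla$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise inner product and norm of tensors, and $(\cdot,\cdot)$ for the inner product of $L^2$. Let $\Delta=d^*d$ be the Laplacian on functions and $\LF=dd^*+d^*d$ the Hodge-de Rham Laplacian on 1-forms. We use their Friedrichs extensions, which are the only self-adjoint extensions when $M$ is complete. Splitting the Ricci tensor into its positive and negative parts, $R=R^+-R^-$, we have Bochner's formula
\begin{equation}\label{bochner}
\LF=\nabla^*\nabla+R^+-R^-.
\end{equation}

Stein's method \cite{stein} bounds the vertical Littlewood-Paley-Stein (LPS) functions of $\Delta$ on $L^p$, $1<p\le2$, on every complete manifold; see Coulhon, Duong and Li \cite{cdl}. The corresponding estimates on 1-forms require some hypothesis, since they lead to bounds for the Riesz transform $d\Delta^{-1/2}$ at exponents above $2$, where it can be unbounded (see \cite{cd,co}). The functionals in question are
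\begin{align*}
G_{\LF}(\omega)&=\Big(\int_0^\infty|\nabla e^{-t\sqrt{\LF}}\omega|^2\,t\,dt\Big)^{1/2},\\
H_{\LF}(\omega)&=\Big(\int_0^\infty\Gamma(e^{-t\LF}\omega)\,dt\Big)^{1/2},
\qquad \Gamma(u):=|\nabla u|^2+\langle(R^++R^-)u,u\rangle,
\end{align*}
together with $G^+_{\LF}$ and $G^-_{\LF}$, which are obtained from $G_{\LF}$ on replacing $\nabla$ by $d$ and by $d^*$.

One calls $R^-$ subcritical with rate $\alpha\in(0,1)$ if every smooth compactly supported 1-form $u$ satisfies
\begin{equation}\label{sc}
(R^-u,u)\le\alpha\,S(u),\qquad\text{where }S(u):=\|\nabla u\|_2^2+(R^+u,u).
\end{equation}
Put $p_1=2/(1+\sqrt{1-\alpha})$. The main theorem of Cometx \cite[Theorem 1]{cometx} assumes \eqref{sc} and, for some $p\in(p_1,2]$, the maximal inequality
\begin{equation}\label{maxforms}
\big\|\sup_{t>0}|e^{-t\LF}\omega|\big\|_p\le C\|\omega\|_p .
\end{equation}
It concludes that the four functionals are bounded on $L^q$ for $p\le q\le2$. We prove it in the following stronger form.

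\begin{theorem}\label{main}
Assume \eqref{sc}. Then $H_{\LF}$, $G_{\LF}$, $G^+_{\LF}$ and $G^-_{\LF}$ are bounded on $L^p$ for every $p\in(p_1,2]$. The bounds depend only on $p$ and $\alpha$, apart from a factor $\sqrt n$ for $G^-_{\LF}$.
\end{theorem}

The hypothesis \eqref{maxforms} therefore disappears from \cite[Theorem 2]{cometx} as well.

\begin{theorem}\label{riesz}
If $M$ is complete and \eqref{sc} holds, then $d\Delta^{-1/2}$ is bounded on $L^q$ for $2\le q<2/(1-\sqrt{1-\alpha})$.
\end{theorem}

Magniez \cite{mag} obtained a larger interval from \eqref{sc} together with volume doubling and a Gaussian bound. Chen, Duong, Li and Yan \cite{cdly} recently treated all $q>2$ under a different hypothesis, a pointwise gradient estimate for $e^{-t\Delta}$. We know of no earlier proof of either theorem from \eqref{sc} alone.

The proof in \cite{cometx} studies $|\omega_t|^p$, where $\omega_t=e^{-t\LF}\omega$. It combines a pointwise lower bound for $-\Delta|\omega_t|^p$, a second pointwise inequality from \cite{mag} and an $L^p$ version of \eqref{sc}, and balances them with three auxiliary constants. We study instead the quantity
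\[
E(t)=\int_M h_t^{-\theta}|\omega_t|^2\,dx,\qquad\text{where }h_t>0\text{ and }\partial_th_t=-\theta\Delta h_t .
\]
When the exponent and the speed are the same number $\theta$, completing one square shows that $E$ decreases for $\theta^2<1-\alpha$ and that $-E'$ controls $\int h_t^{-\theta}\Gamma(\omega_t)$. Since $E$ is quadratic in $\omega_t$, the zeros of $\omega_t$ play no role. We need no prior $L^p$ theory of $e^{-t\LF}$, no decay as $t\to\infty$ and no interpolation.

Beyond the basic properties of $e^{-t\Delta}$, the only result quoted in the proof of Theorem \ref{main} is Stein's maximal theorem for this scalar semigroup \cite[p.~73]{stein}:
\begin{equation}\label{maxscalar}
\big\|\sup_{t\ge0}|e^{-t\Delta}f|\big\|_s\le C_s\|f\|_s,\qquad 1<s<\infty,
\end{equation}
where $C_s$ depends only on $s$. It is used at the point where \cite{cometx} uses the hypothesis \eqref{maxforms}; see Remark (a) below.

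Several ingredients are borrowed. The final application of H\"older's inequality is Stein's. The idea of applying \eqref{sc} to a scalar multiple of $\omega_t$ is taken from \cite{mag,cometx}. Our two integrations by parts are those of Davies' perturbation method and of the ground state transform \cite{davies}. Monotone integrals built from two flows are the basis of the Bellman function method: see Carbonaro and Dragi\v cevi\'c \cite{cardra} for forms under a lower Ricci bound, and Ba\~nuelos and Os\k{e}kowski \cite{bo} for weighted square functions. Closest to our setting is Poggio's bilinear estimate \cite{poggio} for scalar operators with subcritical potentials on Euclidean domains. Heat flows with different speeds occur in the work of Bennett and Bez \cite{bb}. Our contribution is the choice of $E$ and its use under \eqref{sc}.

Section 2 contains two standard reductions, the second of which serves only for Theorem \ref{riesz}. Section 3 contains the weighted inequality and the proofs of the theorems.

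\textbf{Notations.} A test form is a smooth compactly supported 1-form. Forms are real; complex ones are treated by taking real and imaginary parts. We write $\omega_t=e^{-t\LF}\omega$ and $p'=p/(p-1)$, and assume \eqref{sc} throughout. By \eqref{bochner}, the bilinear form of $\LF$ is $\mathfrak a(u,w)=(\nabla u,\nabla w)+(Ru,w)$. Since $(1-\alpha)S(u)\le\mathfrak a(u,u)\le S(u)$, its domain $\mathcal V\supset D(\LF)$ is the closure of the test forms for the norm $(\|u\|_2^2+S(u))^{1/2}$.

\section{Reductions for the LPS functions and the Riesz transform}

Both statements of this section are known \cite{cdl,cd,cometx}; we include their short proofs.

\begin{proposition}\label{subord}
For a test form $\omega$ we have, almost everywhere,
\[
G_{\LF}(\omega)\le H_{\LF}(\omega),\qquad G^+_{\LF}(\omega)\le 2H_{\LF}(\omega),\qquad G^-_{\LF}(\omega)\le\sqrt n\,H_{\LF}(\omega).
\]
\end{proposition}

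\begin{proof}
Let $d\mu=(\pi s)^{-1/2}e^{-s}ds$, a probability measure on $(0,\infty)$ with mean $1/2$. The subordination formula $e^{-t\sqrt{\LF}}\omega=\int\omega_{t^2/4s}\,d\mu(s)$ holds in $\mathcal V$. Jensen's inequality and the substitution $\tau=t^2/4s$ give
\[
G_{\LF}(\omega)^2\le\iint|\nabla\omega_{t^2/4s}|^2\,t\,dt\,d\mu(s)
=\int 2s\,d\mu(s)\int_0^\infty|\nabla\omega_\tau|^2d\tau\le H_{\LF}(\omega)^2 .
\]
In an orthonormal frame, $(du)_{ij}=\nabla_iu_j-\nabla_ju_i$ and $d^*u=-\sum_i\nabla_iu_i$. Hence $|du|\le2|\nabla u|$ and $|d^*u|\le\sqrt n\,|\nabla u|$, and the other two bounds follow.
\end{proof}

\begin{proposition}\label{dual}
Let $M$ be complete and $1<p<\infty$. If $G^-_{\LF}$ is bounded on $L^p$, then $d\Delta^{-1/2}$ is bounded on $L^{p'}$.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(M)$ and let $\omega$ be a test form. Completeness gives $d^*e^{-t\sqrt{\LF}}\omega=e^{-t\sqrt\Delta}d^*\omega$, so by the spectral theorem
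\[
(d\Delta^{-1/2}f,\omega)=4\int_0^\infty\big(\sqrt\Delta\,e^{-t\sqrt\Delta}f,\ d^*e^{-t\sqrt{\LF}}\omega\big)\,t\,dt .
\]
The absolute value of the right side is at most $4\|g(f)\|_{p'}\|G^-_{\LF}(\omega)\|_p$, where $g(f)^2=\int_0^\infty|\sqrt\Delta\,e^{-t\sqrt\Delta}f|^2\,t\,dt$. We conclude by the scalar Littlewood-Paley inequality $\|g(f)\|_s\le C_s\|f\|_s$, $1<s<\infty$ (see \cite{stein} and \cite[\S1.3]{cdl}).
\end{proof}

\section{Vertical LPS functions on 1-forms for $p\le2$}

The whole computation is in the next lemma, in which time does not appear.

\begin{lemma}\label{key}
Let $\theta\ge0$ satisfy $\delta:=1-\alpha-\theta^2>0$. Let $h$ be a smooth function such that $\inf h>0$ and $\Delta h$ is bounded. For $u\in D(\LF)$ put
\[
J_h(u)=(\LF u,h^{-\theta}u)-\frac{\theta^2}{2}\int_Mh^{-\theta-1}(\Delta h)\,|u|^2\,dx .
\]
Then
\begin{equation}\label{keyineq}
\int_Mh^{-\theta}\,\Gamma(u)\,dx\le\frac9\delta\,J_h(u).
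\end{equation}
\end{lemma}

\begin{proof}
For every test form $v$, integration by parts gives
\begin{equation}\label{ibp}
\int_M\frac{\Delta h}{h}|v|^2dx=\Big(dh,\,d\frac{|v|^2}{h}\Big)
=2(d\log h\otimes v,\nabla v)-\|d\log h\otimes v\|_2^2 .
\end{equation}
Suppose first that $u$ is a test form, and set
\[
v=h^{-\theta/2}u,\qquad A=\nabla v,\qquad B=\tfrac\theta2\,d\log h\otimes v .
\]
Then $\nabla u=h^{\theta/2}(A+B)$ and $\nabla(h^{-\theta}u)=h^{-\theta/2}(A-B)$. By \eqref{bochner} and \eqref{ibp}, followed by \eqref{sc} for $v$,
\begin{align*}
J_h(u)&=\big[\|A\|_2^2-\|B\|_2^2+(Rv,v)\big]-\big[2\theta(A,B)-2\|B\|_2^2\big]\\
&=\|B-\theta A\|_2^2+S(v)-\theta^2\|A\|_2^2-(R^-v,v)\\
&\ge\|B-\theta A\|_2^2+\delta\,S(v).
\end{align*}
On the other hand $A+B=(B-\theta A)+(1+\theta)A$ with $\theta<1$, and $(R^-v,v)\le S(v)$. Therefore
\[
\int_Mh^{-\theta}\Gamma(u)\,dx=\|A+B\|_2^2+(R^+v,v)+(R^-v,v)\le2\|B-\theta A\|_2^2+9\,S(v).
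\]
This proves \eqref{keyineq} for test forms.

The general case follows by density. Indeed, \eqref{ibp} implies
\[
\|d\log h\otimes v\|_2^2\le4\|\nabla v\|_2^2+2\|h^{-1}\Delta h\|_\infty\|v\|_2^2
\]
for all test forms $v$, so multiplication by $h^{-\theta}$ is bounded on $\mathcal V$. Thus $J_h$, with its first term written as $\mathfrak a(u,h^{-\theta}u)$, is continuous on $\mathcal V$. Now take test forms $u_k\to u$ in $\mathcal V$ such that $u_k$ and $\nabla u_k$ converge almost everywhere, and apply Fatou's lemma.
\end{proof}

\textbf{Proof of Theorem \ref{main}.}
The condition $p>p_1$ means that $(2-p)/p<\sqrt{1-\alpha}$. We can therefore fix $r\in(0,p)$ such that
\[
\theta:=\frac{2-p}{r}<\sqrt{1-\alpha}.
\]
Let $\omega\ne0$ be a test form and set $m=\sup_{t\ge0}e^{-t\Delta}(|\omega|^r)$, a bounded and strictly positive function. For $\varepsilon>0$ put
\[
f=(|\omega|^2+\varepsilon^2)^{r/2}-\varepsilon^r,\qquad h_t=\varepsilon^r+e^{-\theta t\Delta}f .
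\]
Then $f\in C_c^\infty(M)$, and $0\le f\le|\omega|^r$ because $r<2$. Hence
\begin{equation}\label{hbounds}
h_0\ge|\omega|^r,\qquad \varepsilon^r\le h_t\le\varepsilon^r+m .
\end{equation}
The function $h_t$ is smooth and solves $\partial_th_t=-\theta\Delta h_t$. For $j=1,2$ we have $|\Delta^jh_t|=|e^{-\theta t\Delta}\Delta^jf|\le\|\Delta^jf\|_\infty$. So Lemma \ref{key} applies to $h_t$, and $t\mapsto h_t^{-\theta}$ is $C^1$ from $[0,\infty)$ to $L^\infty$. As $t\mapsto\omega_t$ is $C^1$ with values in $L^2$, we may differentiate $E(t)=\int_Mh_t^{-\theta}|\omega_t|^2dx$. Since $\partial_t(h_t^{-\theta})=\theta^2h_t^{-\theta-1}\Delta h_t$, we get
\[
-E'(t)=2J_{h_t}(\omega_t)\ge\frac{2\delta}{9}\int_M(\varepsilon^r+m)^{-\theta}\,\Gamma(\omega_t)\,dx .
\]
Moreover $E\ge0$, and $E(0)\le\int_M|\omega|^{2-r\theta}dx=\|\omega\|_p^p$ by \eqref{hbounds}. Integrate in $t$ and let $\varepsilon\downarrow0$. By monotone convergence,
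\begin{equation}\label{weighted}
\int_Mm^{-\theta}H_{\LF}(\omega)^2\,dx\le\frac{9}{2\delta}\,\|\omega\|_p^p .
\end{equation}
If $p=2$, then $\theta=0$ and this is the desired bound. If $p<2$, we use H\"older's inequality, the identity $\theta p/(2-p)=p/r$, and \eqref{maxscalar} with $s=p/r>1$:
\begin{equation}\label{holder}
\int_MH_{\LF}(\omega)^pdx\le\Big(\int_Mm^{-\theta}H_{\LF}(\omega)^2dx\Big)^{\frac p2}\Big(\int_Mm^{p/r}dx\Big)^{1-\frac p2}\le C_{p,\alpha}\|\omega\|_p^p .
\end{equation}
Proposition \ref{subord} gives the bounds for $G_{\LF}$ and $G^\pm_{\LF}$.

It remains to pass from test forms to $L^p$. Since $E(t)\le E(0)$, both \eqref{weighted} and \eqref{holder} also hold with $|\omega_t|$ in place of $H_{\LF}(\omega)$. So $e^{-t\LF}$ and, by subordination, $e^{-t\sqrt{\LF}}$ are uniformly bounded on $L^p$. Let a sequence of test forms converge in $L^p$ to $\omega$. The linear expressions inside the four square functions then converge to those of $\omega$ as distributions on $M\times(0,\infty)$. By the bounds just proved they are Cauchy in $L^p(M;L^2(dt))$ or $L^p(M;L^2(t\,dt))$. Hence the bounds hold for $\omega$. \qed

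\medskip
\textbf{Proof of Theorem \ref{riesz}.} The exponent $p=q'$ lies in $(p_1,2]$, so Theorem \ref{main} supplies the hypothesis of Proposition \ref{dual}. \qed

\medskip
\textbf{Remarks.}
(a) Stein's theorem \eqref{maxscalar} serves only to remove the hypothesis \eqref{maxforms}. Suppose that $M$ is complete and that \eqref{maxforms} holds. For a test form $u$, apply Lemma \ref{key} with $\theta=(2-p)/p$ and $h=(|u|^2+\varepsilon)^{p/2}$. Here $h^{-\theta-1}|u|^2=1-\varepsilon h^{-2/p}$ is an increasing function of $h$, so its integral against $\Delta h$ is non-negative. Thus
\[
\int_M(|u|^2+\varepsilon)^{\frac p2-1}\Gamma(u)\,dx\le\frac9\delta\big(\LF u,(|u|^2+\varepsilon)^{\frac p2-1}u\big).
\]
This extends to $D(\LF)$, because test forms are an operator core and $u\mapsto(|u|^2+\varepsilon)^{p/2-1}u$ is Lipschitz on $L^2$. For $u=\omega_t$ the inner product equals $-\frac1p\frac{d}{dt}\int_M[(|\omega_t|^2+\varepsilon)^{p/2}-\varepsilon^{p/2}]\,dx$. Integrating in $t$ gives \eqref{weighted} with $m=\sup_t|\omega_t|^p$ and constant $9/(p\delta)$. Then \eqref{holder}, with $r=p$, follows from \eqref{maxforms}.

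(b) The proof of \eqref{holder} uses only that the operator is a connection Laplacian plus a symmetric potential satisfying \eqref{sc}. In particular it applies to $\Delta+V$ on functions, with $V\in L^1_{loc}$ and $V^-$ subcritical, defined by closing its form on $C_c^\infty(M)$. One replaces $R$ by $V$ and reads the first term of $J_h$ in the form sense. This gives the Schr\"odinger estimate \cite[Theorem 3]{cometx} by the same argument.

\end{document}
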